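\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.15in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\title[The sharp range of the structure theorem]{The sharp range of the structure theorem for semi-parabolic H\'enon maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
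Let $p(x)=x^2+c_0$ have a parabolic fixed point of multiplier $\lambda$. Radu and Tanase showed that a quadratic H\'enon map with a fixed point of eigenvalue $\lambda$ is described by a solenoidal model over the Julia set $J_p$, provided that its Jacobian is smaller than some unspecified $\delta(\lambda)$. We prove that the optimal $\delta(\lambda)$ is comparable to $d=\dist(c_0,J_p)$, with constants independent of $\lambda$, and is asymptotic to $d/(2\sqrt{|c_0|})$ as $d\to0$. More precisely, the whole domain of Jacobians around $0$ on which the model is valid is asymptotically an affine copy of the Fatou component of $p$ that contains $c_0$. The same is true of the domain on which the Julia set is connected.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

We write quadratic H\'enon maps in the form
\[
H(x,y)=(x^2+c-by,\;x),
\]
where $b\neq0$ is the Jacobian. As usual, $K^{\pm}$ are the sets of points with bounded forward and backward orbits, $J^\pm=\partial K^\pm$, $J=J^+\cap J^-$, and $J^*$ is the closure of the saddle periodic points.

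Fix a root of unity $\lambda$ of order $q$. The map $H$ has a fixed point with eigenvalue $\lambda$ exactly when
\[
c=(1+b)\alpha-\alpha^2,\qquad \alpha=\tfrac12(\lambda+b/\lambda).
\]
We denote this map by $H_b$. It is semi-parabolic for $0<|b|<1$. At $b=0$ it degenerates to the parabolic polynomial $p(x)=x^2+c_0$, where $c_0=\lambda/2-\lambda^2/4$. Let $J_p$ and $K_p$ be the Julia set and the filled Julia set of $p$.

Small perturbations of hyperbolic polynomials were described by Hubbard and Oberste-Vorth \cite{HOV} and by Forn{\ae}ss and Sibony \cite{FS}. Radu and Tanase \cite{RT1} carried this description over to the family $H_b$. Fix $r>3$ once and for all. Their model is the map
\[
\psi:J_p\times\D_r\to J_p\times\D_r,\qquad
\psi(\zeta,z)=\Big(p(\zeta),\;\epsilon\zeta-\frac{\epsilon^2z}{p'(\zeta)}\Big),
\]
whose conjugacy class is the same for all sufficiently small $\epsilon>0$.

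\begin{defn}
We say that $H_b$ is \emph{modeled on $p$} if there are a bounded open set $V\supset J$, entered by every forward orbit in $K^+$, and a homeomorphism $\Phi$, taking the fibers $\{\zeta\}\times\D_r$ to holomorphic disks, such that the following diagram commutes:
\[
\begin{CD}
J_p\times\D_r @>\Phi>> J^+\cap V\\
@V\psi VV @VVH_bV\\
J_p\times\D_r @>\Phi>> J^+\cap V .
\end{CD}
\]
\end{defn}

In that case $J$ is homeomorphic to the quotiented solenoid $\bigcap_n\psi^n(J_p\times\D_r)$, so it is connected, and $J^+$ is the inductive limit of $\psi$.

Let $\cS_\lambda$ be the largest domain with $0\in\cS_\lambda\subset\D$ such that $H_b$ is modeled on $p$ for every $b\in\cS_\lambda\setminus\{0\}$. Define $\cC_\lambda\supset\cS_\lambda$ in the same way, requiring only that $J$ be connected. Put
\[
\delta(\lambda)=\dist(0,\partial\cS_\lambda).
\]
The structure theorem of \cite{RT1} says that $\cS_\lambda$ exists, that is, $\delta(\lambda)>0$. It gives no estimate of $\delta(\lambda)$.

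Later work has treated the neighboring hyperbolic maps \cite{RT2} and the dynamics of maps with a dominated splitting \cite{LP}. Explicit sufficient ranges of Jacobians are known for some hyperbolic polynomials \cite{IS}. In the opposite direction, Yampolsky and Yang \cite{YY} proved that the family with golden-mean rotation number is unstable at every small Jacobian. To our knowledge, the order of magnitude of $\delta(\lambda)$ was not known. We show that it is given by the one-dimensional quantity
\[
d=d(\lambda)=\dist(c_0,J_p).
\]

\begin{thm}[\textbf{Sharp Structure Theorem}]\label{thm:radius}
There is a constant $C$ such that for every root of unity $\lambda$,
\[
C^{-1}d(\lambda)\le\delta(\lambda)\le C\,d(\lambda).
\]
Moreover,
\[
\delta(\lambda)=(1+o(1))\,\frac{d(\lambda)}{2\sqrt{|c_0|}}\qquad\text{as } d(\lambda)\to0 .
\]
The same estimates hold for $\dist(0,\partial\cC_\lambda)$. For $0<|b|<C^{-1}d(\lambda)$ one can take $V=\D_r\times\D_r$.
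\end{thm}

We can also describe the whole domain, and not only the largest disk in it. Let $U$ be the Fatou component of $p$ that contains $c_0$. For $q\ge2$, let $w$ be the root of $p$ that lies in the immediate parabolic basin, so $w^2=-c_0$.

Recall that domains $\Omega_n\ni0$ converge to a domain $\Omega\ni0$ in the sense of Carath\'eodory if each compact subset of $\Omega$ lies in $\Omega_n$ for large $n$, and each point of $\partial\Omega$ is a limit of points of $\partial\Omega_n$. By the Koebe theorem, the domains $(U-c_0)/d$ form a precompact family for this convergence.

\begin{thm}[\textbf{Shape of the parameter domain}]\label{thm:shape}
Consider a sequence of roots of unity along which $d\to0$ and $(U-c_0)/d$ converges to a domain $\cU$. Then
\[
\frac{2w}{d}\,\cS_\lambda\longrightarrow\cU
\qquad\text{and}\qquad
\frac{2w}{d}\,\cC_\lambda\longrightarrow\cU
\]
in the sense of Carath\'eodory.
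\end{thm}

Thus the model persists, asymptotically, for exactly as long as $c_0+2wb$ stays in $U$. The next statement translates Theorem \ref{thm:radius} into more explicit terms.

\begin{cor}[\textbf{Dependence on the multiplier}]\label{cor:uniform}
We have $\delta(\lambda)\asymp|p^{q}(0)|^2$, with constants independent of $\lambda$. If roots of unity $\lambda_n$ converge to a point that is not a root of unity, then $\delta(\lambda_n)\to0$. On the other hand, $\inf_q\delta(e^{2\pi i/q})>0$.
\end{cor}

\begin{remark}
In \cite{RT1} the map is written as $(x^2+c+ay,ax)$, so $b=-a^2$. The optimal bound on $|a|$ is therefore comparable to $\dist(0,J_p)=\sqrt d$. Our bidisk corresponds to $\D_r\times\D_{r|a|}$ in those coordinates. We do not claim that $V$ can be taken to be a round bidisk on all of $\cS_\lambda$.
\end{remark}

The factor $2w$ has a simple origin. An orbit reaches the critical point through $w$ or through $-w$, and the term $-by$ remembers which. So the critical value splits into two, which differ by $2wb$.

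As in \cite{RT1}, we construct $J^+$ by a graph transform on families of vertical disks. We do not look for a metric in which the transform contracts. Instead we extend the disks to a quasiconformal family indexed by the whole plane, and we let the transform choose the parameter $c$, in the manner of Thurston's pullback iteration. The dilatation is small on orbits that reach the critical point through $w$. It is not small on orbits that pass through $-w$, but these occupy very little area. This last fact is deduced from the a priori bounds of Dudko and Lyubich \cite{DuL}.

For the upper bound we force two homoclinic points to collide and apply the stability theory of Dujardin and Lyubich \cite{DL}. This way of detecting instability is also the one used in \cite{YY}.

\section{Preliminaries}\label{sec:prelim}

We write $D(z,s)$ for a round disk and $\D_s=D(0,s)$. Constants in this section do not depend on $\lambda$. We have
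\[
\tfrac14\le|c_0|\le\tfrac34,\qquad K_p\subset\overline{\D}_{3/2},\qquad d\le|c_0-\lambda/2|=\tfrac14,\qquad \dist(0,J_p)=\sqrt d .
\]

The immediate parabolic basin consists of $q$ components, which are permuted cyclically. On each of them $p^q$ is conformally conjugate to the Blaschke product $B(z)=(3z^2+1)/(z^2+3)$; see \cite{DH}. The point $0$ corresponds to $0$ in its component, and $c_0\in U$ corresponds to $1/3$. The Koebe theorem gives
\begin{equation}\label{eq:d}
d\asymp|p^q(0)|^2\asymp|(p^q)''(0)|^{-2}.
\end{equation}
Call a set \emph{wandering} if it is disjoint from all its forward images. Since $B^n\to1$ locally uniformly in $\D$, there is an absolute constant $\kappa_0>0$ such that $D(c_0,\kappa_0d)$ is wandering.

We use one result from renormalization theory.

\begin{thm}[Dudko--Lyubich \cite{DuL}]\label{thm:DuL}
There is an absolute constant $K$ with the following property. Suppose that a quadratic polynomial has a fixed Siegel disk $Z$ whose rotation number has all but finitely many partial quotients equal to $1$. Then $\overline Z$ is contained in a closed $K$-quasidisk $\widehat Z\subset\C$ on which the polynomial is injective, and whose interior does not contain the critical value.
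\end{thm}

The quasidisk is the pseudo-Siegel disk of \cite[Theorems 1.3 and 11.1]{DuL}. The last clause is part of its construction in \cite[\S5]{DuL}. There $\widehat Z$ is obtained by attaching fjords to arcs of $\partial Z$ that avoid the critical value, which is what allows $\widehat Z$ to be pulled back univalently. Recall also that, by the Douady--Ghys surgery, $\partial Z$ is a Jordan curve through the critical point.

Let $P=\{p^n(0):n\ge1\}$ be the postcritical set.

\begin{lemma}[\textbf{Separation}]\label{lem:sep}
There are absolute constants $M$, $d_0>0$ and $0<\kappa_1<1$ with the following property. The roots $\pm w$ of $p$ can be labeled so that there are points $z_0=-w,z_1,\dots,z_M$ with
\[
|z_M|=5,\qquad |z_{i+1}-z_i|\le\kappa_1,\qquad \dist(z_i,P)\ge4\kappa_1 .
\]
If $d<d_0$, then $-w$ is not in the immediate basin, so the labeling is that of Section \ref{sec:intro}.
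\end{lemma}

\begin{proof}
First let $f(x)=x^2+c$ be as in Theorem \ref{thm:DuL}, and let $w\in\partial Z$ be a root of $f$. Both sides of $\partial\widehat Z$ are uniform domains, with a constant $C$ that depends only on $K$ \cite{GH}. Since $c\notin\inter\widehat Z$, the inverse of $f|_{\overline Z}$ extends to a continuous branch $\varphi$ of $f^{-1}$ on $\widehat Z$, and $\varphi(0)=w$.

Suppose that $z\in\overline Z$ and that $\varepsilon=|z+w|$ is small. Then $|f(z)|\le3\varepsilon$, so $0$ and $f(z)$ are joined by an arc in $\widehat Z\cap\D_{1/4}$. Its image under $\varphi$ joins $w$ to $z$ inside $f^{-1}(\D_{1/4})$. This is impossible, because $w$ and $z$ lie in different components of that set. Hence $\dist(-w,\overline Z)\ge\varepsilon_0$ for an absolute constant $\varepsilon_0>0$.

By injectivity, $-w\notin\widehat Z$. Join $-w$ to a very distant point by a uniform curve in $\C\setminus\widehat Z$. On the first half of this curve, the point at arclength $s$ has distance at least $\max(\varepsilon_0-s,\,s/C)$ from $\overline Z$. So the curve reaches $|z|=5$ after a bounded length, and stays a definite distance from $\overline Z$. Since $\overline Z$ contains the postcritical set, this gives the points $z_i$ for $f$. Now let $f\to p$ and pass to a subsequence. Each point of $P$ is a limit of postcritical points of the maps $f$, so the inequalities persist.

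Finally, suppose that $q\ge2$ and that $-w$ is in the immediate basin. Then $p$ maps its component conformally, sending $-w$ and $p^{q-1}(0)$ to $0$ and $p^q(0)$. Since $|p'(-w)|\ge1$, the Koebe theorem gives $4\kappa_1\le|p^{q-1}(0)+w|\le C\sqrt d$. This bounds $d$ from below. The case $q=1$ is excluded by taking $d_0<d(1)$.
\end{proof}

From now on $w$ is labeled as in Lemma \ref{lem:sep}. Note that $\frac12\le|w|<1$.

The next lemma is a uniform version of the Teichm\"uller--Wittich--Belinskii theorem (see \cite{LV}). Integrals are taken with respect to area.

\begin{lemma}\label{lem:TWB}
Fix $k<1$. Let $f$ be a quasiconformal homeomorphism of $\C$ that fixes $0$, is conformal near $0$ and $\infty$, and has Beltrami coefficient $|\mu|\le k$. Put $I=\int|\mu(z)|\,|z|^{-2}$. Then there is a constant $A'\ne0$ such that $f(z)=A'z(1+o(1))$ as $I\to0$, uniformly in $f$ and in $z\in\C$.
\end{lemma}

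\begin{proof}
The function $u=\log(f(z)/z)$ is continuous and of class $W^{1,2}$ on the sphere. It satisfies $u_{\bar z}=\mu\,(u_z+1/z)$ and $\|u_z\|_2=\|u_{\bar z}\|_2$. Hence $\|u_z\|_2\le\sqrt I/(1-k)$, and
\[
\int\frac{|u_{\bar z}|}{|z|}\le\|\mu/z\|_2\,\|u_z\|_2+I\le\frac{2I}{1-k}.
\]
By the Stokes formula, the mean of $u$ on any circle $|z|=s$ is $u(\infty)+O(I)$. The maps $f(sz)/f(s)$ are uniformly quasiconformal, and their Beltrami coefficients tend to $0$ in $L^1_{loc}$ as $I\to0$, uniformly in $s$. So they tend to the identity, and the oscillation of $u$ on these circles tends to $0$ uniformly.
\end{proof}

\section{Construction of the domains}\label{sec:domains}

In Sections \ref{sec:domains}--\ref{sec:conj} we fix $\rho\in(0,1)$, and numbers $\rho<\rho_1<\rho_2<\rho_3<1$ that depend only on $\rho$. Put $k=\rho_1/\rho_2$. We are given a root of unity $\lambda$ and a univalent map
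\[
R:\D\to U-c_0,\qquad R(0)=0 .
\]
Set
\[
\ell=|R'(0)|\le4d,\qquad \eta=\ell^{1/10},\qquad \Lambda=\{b:\ 2wb\in R(\D_\rho)\}.
\]
We will show that $\Lambda\subset\cS_\lambda$ as soon as $\ell$ is smaller than a constant depending only on $\rho$. We assume throughout that $\ell$ is small in this sense.

\emph{All constants, including those in $O(\cdot)$ and $\asymp$, depend only on $\rho$. The symbol $o(1)$ denotes a quantity that tends to $0$ with $\ell$, uniformly in all the other data.} For instance, $b=O(\ell)$ on $\Lambda$.

Let $\rho_+=\eta$, and let $\rho_-\in(\rho_2,\rho_3)$ be chosen in the next lemma. Define the closed Jordan domains
\[
\Delta_\pm=\{\zeta:\ \zeta^2\in R(\overline\D_{\rho_\pm})\}.
\]
They lie in the Fatou component of $0$, and $\Delta_+\subset\Delta_-\subset\D_{C\eta^5}$. Let $D_\pm$ be the component of $p^{-1}(\Delta_\pm)$ that contains $\pm w$. Thus $p^{-1}(\Delta_-)=D_-\cup(-D_-)$. Put
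\[
E_\pm=\bigcup_{n\ge0}p^{-n}(D_\pm),\qquad E=E_+\cup E_-\subset\inter K_p .
\]

\begin{lemma}\label{lem:free}
There are a constant $\kappa>0$ and a choice of $\rho_-\in(\rho_2+\kappa,\rho_3-\kappa)$ such that $c_0+R(z)\notin E$ whenever $|z|<\kappa$ or $\big||z|-\rho_-\big|<\kappa$.
\end{lemma}

\begin{proof}
Let $Q=c_0+R(\D_{\rho_3})$. Every point of $E$ has a forward image in $Q$. So if $Q$ is wandering it is disjoint from $E$, and we are done.

Otherwise $Q\not\subset D(c_0,\kappa_0d)$, so $d\asymp\ell$. In particular $d<d_0$. By Lemma \ref{lem:sep}, $D_-$ lies outside the immediate basin, and therefore $E_-\cap Q=\emptyset$.

The set $E_+$ does not depend on $\rho_-$. A point of $E_+\cap Q$ is mapped into $c_0+R(\overline\D_\eta)$ by $p^{jq}$ for some $j\ge1$. The set $Q$ has bounded hyperbolic diameter in $U$, so $j$ is bounded, because $B^n\to1$. In the Blaschke model the point is then $o(1)$-close to a fixed finite set of preimages of $1/3$. Since $d\asymp\ell$, the set $R^{-1}\big((E_+\cap Q)-c_0\big)$ is covered by a bounded number of disks of radius $o(1)$. Some round annulus of definite width in $\rho_2<|z|<\rho_3$ avoids them all. Finally, $c_0+R(\D_\kappa)$ is wandering for small $\kappa$, so it misses $E_+$.
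\end{proof}

Define a weight $\omega$ to be $k$ on $E_-$, $\sqrt\eta$ on $E_+\setminus E_-$, and $0$ elsewhere. Let
\[
\omega^+=\begin{cases}\sqrt\eta&\text{on }\Delta_+\\ \omega&\text{elsewhere,}\end{cases}
\qquad\qquad
\omega^-=\begin{cases}k&\text{on }\Delta_-\\ \omega&\text{elsewhere.}\end{cases}
\]
To each $\zeta\in\C$ we attach a sign $\bullet$, which is $+$ if $\zeta\in-D_-$ and $-$ otherwise. The sets $E_\pm$ are backward invariant. Also, if $p(\zeta)\in\Delta_\bullet$ then $\zeta\in D_\bullet$. It follows that
\begin{equation}\label{eq:weight}
\omega^\bullet(p(\zeta))\le\omega(\zeta)\qquad\text{for all }\zeta\in\C.
\end{equation}

\begin{lemma}[\textbf{Area estimate}]\label{lem:area}
We have $\displaystyle\int\omega^+(\zeta)\,|\zeta-c_0|^{-2}=o(1)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:free}, the set $E_+\cup\Delta_+$ lies in $\ell/C\le|\zeta-c_0|\le3$. So the part where $\omega^+=\sqrt\eta$ contributes $O(\sqrt\eta\log(1/\ell))$.

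To treat $E_-$, let $\varphi$ be a branch of $p^{-n}$ at $-w$, with $n\ge0$. Continue it along the disks $D(z_i,4\kappa_1)$ of Lemma \ref{lem:sep}. These disks avoid $P$, so on each of them $\varphi$ is univalent and omits $c_0$. Hence $\log(\varphi-c_0)$ is univalent on each of them. By the Koebe theorem, $|\varphi'/(\varphi-c_0)|$ varies by a bounded factor along the chain of disks $D(z_i,\kappa_1)$. Put $\Omega=D(z_M,\kappa_1)$. Since $D_-\subset D(-w,C\sqrt\ell)$, we obtain
\[
\int_{\varphi(D_-)}|\zeta-c_0|^{-2}\le C\ell\int_{\varphi(\Omega)}|\zeta-c_0|^{-2}.
\]
The disk $\Omega$ is wandering and lies outside $K_p$. So the sets $\varphi(\Omega)$, taken over all $n$ and $\varphi$, are pairwise disjoint and lie in $d\le|\zeta-c_0|\le7$. Summing, we find that $E_-$ contributes $O(\ell\log(1/\ell))$.
\end{proof}

It is convenient to use $t=b(w-y)$ as the vertical coordinate, and to work with the maps
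\begin{equation}\label{eq:G}
G(x,t)=\big(A\,p(x)+t,\;b(w-x)\big),\qquad A\ne0.
\end{equation}
For $b\neq0$, the change of variables $(X,Y)=(Ax,\,A(w-t/b))$ conjugates $G$ to the H\'enon map with Jacobian $b$ and $c=A^2c_0+Abw$. The parameter $A$ will be determined by the construction.

Our vertical disks will be graphs over the following domains in the $t$-plane:
\[
T^+_\zeta=R(\D_{\eta^2}),\qquad
T^-_\zeta=\begin{cases}R(\D_{\rho_1})&\text{if }|\zeta|\le\eta,\\ \D_{\eta^3|\zeta|^2}&\text{if }|\zeta|>\eta.\end{cases}
\]
The domain $T^-_\zeta$ increases with $|\zeta|$. The sets $\cA^\pm=\{(\zeta,t):t\in T_\zeta^\pm\}$ are open, and $\cA^+\subset\cA^-$.

A point of $\cA^+$ is called \emph{outer} if $\zeta^2\notin R(\overline\D_{\eta/2})$. A point of $\cA^-$ is called outer if $\zeta^2\notin R(\overline\D_{\rho_2})$. At outer points $|\zeta|\ge\eta^6$, and $|\zeta^2-t|\asymp|\zeta|^2$ by the Koebe theorem. There we put
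\[
s(\zeta,t)=\sqrt{\zeta^2-t},\qquad s(\zeta,0)=\zeta .
\]

We now modify $s$ inside $\Delta_\pm$. Let $s^\pm=s$ for $\zeta\notin\Delta_\pm$. For $\zeta\in\Delta_\pm$ write $R_\pm(z)=R(\rho_\pm z)$, $\zeta^2=R_\pm(z)$ and $t=R_\pm(\beta)$. Then $|z|\le1$, while $|\beta|<\eta$ for the sign $+$ and $|\beta|<k$ for the sign $-$. Define
\begin{equation}\label{eq:s}
s^\pm(\zeta,t)=\sqrt{R_\pm\big(z+\beta(1-|z|)\big)-R_\pm(\beta)},\qquad s^\pm(\zeta,0)=\zeta .
\end{equation}
The radicand has modulus $\asymp\rho_\pm\ell\,\big|z-\beta|z|\big|\asymp|\zeta|^2$. So $s^\pm$ is well defined and continuous on $\cA^\pm$, holomorphic in $t$, and $|s^\pm|\asymp|\zeta|$. Fix a constant $C_0\geq 2$ such that $|s|$ and $|s^\pm|$ are at most $\frac12C_0|\zeta|$.

\section{Families of vertical disks}\label{sec:families}

\begin{defn}
Let $\cF$ be the set of pairs $h=(h^+,h^-)$ of locally Lipschitz functions $h^\pm:\cA^\pm\times\Lambda\to\C$ with the following properties.
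\begin{itemize}
\item[(F1)] $h^\pm(\zeta,t,b)$ is holomorphic in $(t,b)$ and injective in $\zeta$, and $h^\pm(\zeta,0,0)=\zeta$.
\item[(F2)] $h^+=h^-$ on $\cA^+\times\Lambda$ when $\zeta\notin\inter\Delta_-$. Moreover $|h^\pm|\le C_0|\zeta|$ and $h^\pm(w,0,b)=w$.
\item[(F3)] There is a closed set of zero area in $\C$ such that, for $\zeta$ outside it, $h^\pm$ is $C^1$ and $|\partial_{\bar\zeta}h^\pm|\le\omega^\pm(\zeta)\,|\partial_\zeta h^\pm|$.
\end{itemize}
\end{defn}

The pair $h^\pm(\zeta,t,b)=\zeta$ belongs to $\cF$. We usually suppress the variable $b$. To $h\in\cF$ we associate the holomorphic function of $b$
\begin{equation}\label{eq:A}
A=h^-(c_0,bw)/c_0 .
\end{equation}
By (F2) and the Cauchy estimate,
\begin{equation}\label{eq:cauchy}
|\partial_th^-(\zeta,t)|\le C\eta^{-3}|\zeta|^{-1}\qquad\text{for }|\zeta|>\eta,\ \ t\in\tfrac12T^-_\zeta .
\end{equation}

\begin{prop}[\textbf{Distortion estimate}]\label{prop:dist}
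For $h\in\cF$ we have $A=1+o(1)$, and
\begin{equation}\label{eq:dist}
h^-\big(p(\zeta),\,b(w-x)\big)=A\,p(\zeta)+o(|\zeta|^2)
\end{equation}
whenever $|\zeta|\ge\eta^6$, $|x|\le C_0|\zeta|$ and the left side is defined.
\end{prop}

\begin{proof}
The map $h^+(\cdot,0)$ is a quasiconformal homeomorphism of $\C$. It fixes $0$ and $w$, and it is conformal near $c_0$ and $\infty$. Apply Lemma \ref{lem:TWB} at the point $c_0$, using Lemma \ref{lem:area}. Evaluating at $0$ and $w$ shows that $A'=1+o(1)$ and $h^+(c_0,0)=c_0+o(1)$. Thus
\begin{equation}\label{eq:slice}
h^+(p(\zeta),0)-h^+(c_0,0)=\zeta^2(1+o(1))\qquad\text{for all }\zeta .
\end{equation}
Together with \eqref{eq:cauchy} this gives $A=1+o(1)$. Put $t'=b(w-x)$.

Suppose that $|\zeta|\ge1/4$. If $|p(\zeta)|\le\eta$, then $h^-(p(\zeta),t')$ and $Ap(\zeta)$ are both $O(\eta)$. Otherwise $|t'|\le C\ell(1+|p(\zeta)|)$, so \eqref{eq:cauchy} gives $h^-(p(\zeta),t')=h^+(p(\zeta),0)+O(\eta^6)$. Then \eqref{eq:dist} follows from \eqref{eq:slice}.

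Suppose that $|\zeta|<1/4$, so $|p(\zeta)|\ge3/16$. The function $f(t)=h^-(p(\zeta),t)-h^-(c_0,t)$ is holomorphic, bounded by a constant, and has no zeros on $|t|<\eta^3/30$. By \eqref{eq:slice}, $|f(0)|\ge\eta^{12}/2$. The Borel--Carath\'eodory inequality for $\log f$ gives
\[
\log\frac{f(t')}{f(0)}=O\big(\eta^7\log(1/\eta)\big).
\]
Hence $f(t')=\zeta^2(1+o(1))$. By \eqref{eq:cauchy}, $h^-(c_0,t')-Ac_0=O(\eta^7|\zeta|)=O(\eta|\zeta|^2)$. Adding these two estimates proves \eqref{eq:dist}.
\end{proof}

\section{The graph transform}\label{sec:transform}

Let $h\in\cF$, and let $G$ be given by \eqref{eq:G} and \eqref{eq:A}. The point $G(x,t)$ lies on the vertical disk labeled by $p(\zeta)$ when
\begin{equation}\label{eq:pull}
A\,p(x)+t=h^\bullet\big(p(\zeta),\,b(w-x)\big).
\end{equation}

\begin{lemma}\label{lem:outer}
At the outer points of $\cA^\pm$, equation \eqref{eq:pull} has a solution
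\[
x(\zeta,t)=s(\zeta,t)\,v(\zeta,t),\qquad v=1+o(1).
\]
It is locally Lipschitz, holomorphic in $(t,b)$, and the same for $\cA^+$ and $\cA^-$. For $\zeta$ outside a closed set of zero area it is $C^1$ and satisfies $|\partial_{\bar\zeta}x|\le\omega^\bullet(p(\zeta))\,|\partial_\zeta x|$. Moreover $x(w,0)=w$, and $v=1$ when $b=0$.
\end{lemma}

\begin{proof}
First use $h^-$ in \eqref{eq:pull}, and let $x$ range over the disk $|x-s|\le\theta|\zeta|$, where $\theta$ is a small constant. We check that $t'=b(w-x)$ lies in $T^-_{p(\zeta)}$. If $|p(\zeta)|>\eta$, this follows from $|t'|\le C\ell(1+|p(\zeta)|)$. If $|p(\zeta)|\le\eta$, then $x$ is within $2\theta$ of $w$ or $-w$. So $t'$ is within $C\theta\ell$ of $0$ or of $2wb\in R(\D_\rho)$, and it lies in $R(\D_{\rho_1})$ for small $\theta$.

Since $t=O(|\zeta|^2)$, Proposition \ref{prop:dist} turns the equation into $x^2-s^2=o(|\zeta|^2)$. By Rouch\'e's theorem it has a unique root in the disk. This root is simple and equals $s(1+o(1))$. We take it as $x$ when $\zeta\notin-D_-$.

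For $\zeta\in-D_-$ we use $h^+$, and let $x$ range over $|x-w|\le\eta^{5/2}$. Then $t'\in R(\D_{\eta^2})$. Since $t=O(\eta^3)$ and $p(\zeta)=O(\eta^5)$, the equation reads $Ap(x)=O(\eta^3)$. So it has a unique root, which is simple and equals $w+O(\eta^3)=s(1+o(1))$. On the boundary of $-D_-$ the two equations coincide by (F2), so the two roots agree.

The regularity follows from the implicit function theorem. Differentiating \eqref{eq:pull} in $\zeta$ gives
\[
(2Ax+b\,\partial_th^\bullet)\,d_\zeta x=(d_\zeta h^\bullet)\circ dp .
\]
The scalar factor on the left is nonzero because the root is simple, so the bound on the dilatation follows from (F3). If $\zeta=w$ and $t=0$, then $x=w$ solves the equation, since $h^+(0,\cdot)=0$. If $b=0$, then $A=1$ and the equation is $x^2=\zeta^2-t$.
\end{proof}

The map $S_\pm(u)=\sqrt{R_\pm(u^2)}$ is a conformal isomorphism from $\overline\D$ onto $\Delta_\pm$. For $\zeta=S_\pm(u)\ne0$, let $\zeta^*=S_\pm(u/|u|)\in\partial\Delta_\pm$. The \emph{graph transform} $\widetilde h$ of $h$ is defined by $\widetilde h^\pm(0,t)=0$ and
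\begin{equation}\label{eq:transform}
\widetilde h^\pm(\zeta,t)=
\begin{cases}
x(\zeta,t)&\text{if }\zeta\notin\Delta_\pm,\\
s^\pm(\zeta,t)\,v(\zeta^*,t)&\text{if }\zeta\in\Delta_\pm\setminus\{0\}.
\end{cases}
\end{equation}

\begin{prop}\label{prop:invariant}
If $h\in\cF$, then $\widetilde h\in\cF$ and $\widetilde h^\pm=s^\pm(1+o(1))$.
\end{prop}

\begin{proof}
The estimate follows from Lemma \ref{lem:outer}. So do (F2), all of (F1) except injectivity, and, by \eqref{eq:weight}, property (F3) outside $\Delta_\pm$.

\emph{Step 1: the factor $v$ on $\partial\Delta_\pm$.} By Lemmas \ref{lem:free} and \ref{lem:outer}, the function $v(S_\pm(u),t)$ is holomorphic in $u$ on an annulus of definite width around $|u|=1$. For the sign $-$ we know that $v=1+o(1)$. So $\partial_u\log v=o(1)$ on $|u|=1$.

For the sign $+$ we need a rate. On the annulus, $|\zeta|^2\asymp\eta^{11}$ and $t=O(\eta|\zeta|^2)$. By \eqref{eq:A}, equation \eqref{eq:pull} can be written as
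\[
Ax^2+t=\big[h^-(p(\zeta),b(w-x))-h^-(p(\zeta),bw)\big]+\big[h^-(p(\zeta),bw)-h^-(c_0,bw)\big].
\]
The first bracket is $O(\eta^7|\zeta|)=O(\eta|\zeta|^2)$ by \eqref{eq:cauchy}. The map $h^-(\cdot,bw)$ is univalent on $D(c_0,\ell/C)$. So the second bracket is $A''\zeta^2(1+O(\eta))$, where $A''$ does not depend on $\zeta$, and $A''=1+o(1)$ by \eqref{eq:dist}. Therefore $v^2=(A''/A)(1+O(\eta))$, and $\partial_u\log v=O(\eta)$ on $|u|=1$.

\emph{Step 2: the dilatation in $\Delta_\pm$.} The map $z\mapsto z+\beta(1-|z|)$ has $z$-derivative of modulus between $\frac12$ and $\frac32$. Its Beltrami coefficient has modulus at most $|\beta|/(2-|\beta|)$. With $z=u^2$, formula \eqref{eq:s} and the Koebe theorem give
\[
|\partial_u\log s^\pm|\asymp\frac1{|u|},\qquad
|\partial_{\bar u}\log s^\pm|\le\frac{|\beta|}{2-|\beta|}\,|\partial_u\log s^\pm| .
\]
By Step 1, the gradient of $\log v(\zeta^*,t)$ in $u$ is $o(1)/|u|$ for the sign $-$, and $O(\eta)/|u|$ for the sign $+$. So the Beltrami coefficient of $\widetilde h^-$ on $\Delta_-$ has modulus at most $k/(2-k)+o(1)\le k$. That of $\widetilde h^+$ on $\Delta_+$ has modulus $O(\eta)\le\sqrt\eta$. The same estimates show that $\widetilde h^\pm$ is Lipschitz near $\zeta=0$. This proves (F3).

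\emph{Step 3: injectivity.} If $t\in T^\pm_0$, then $\widetilde h^\pm(\cdot,t)$ is quasiregular on all of $\C$. It is holomorphic near $\infty$ and has a simple pole there. So it has degree one and is a homeomorphism.

For the remaining values of $t$, only $\widetilde h^-$ is defined, and only for $|\zeta|>\eta$. Suppose that $\widetilde h^-(\zeta_1,t)=\widetilde h^-(\zeta_2,t)=x$. Then $\zeta_i=x(1+o(1))$, so $\zeta_1\ne-\zeta_2$. The right sides of \eqref{eq:pull} for $\zeta_1$ and $\zeta_2$ are equal. If one of the two signs $\bullet$ is $+$, then both points are near $w$ and $b(w-x)\in R(\D_{\eta^2})$, so by (F2) both sides can be written with $h^+$. In all cases the injectivity of $h^\pm$ gives $p(\zeta_1)=p(\zeta_2)$. Hence $\zeta_1=\zeta_2$.
\end{proof}

\section{The fixed point of the graph transform}\label{sec:fixed}

We have no contraction estimate for the graph transform. We obtain a fixed point by compactness, and by comparing Taylor coefficients in $b$.

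\begin{prop}\label{prop:fixed}
There is a pair of continuous functions $g^\pm=s^\pm(1+o(1))$ on $\cA^\pm\times\Lambda$ that satisfies \textup{(F1)} and \textup{(F2)}, and a holomorphic function $A=1+o(1)$ on $\Lambda$, such that
\begin{equation}\label{eq:fixed}
A\,p\big(g^\pm(\zeta,t)\big)+t=g^\bullet\big(p(\zeta),\,b(w-g^\pm(\zeta,t))\big)\qquad\text{for }\zeta\notin\Delta_\pm .
\end{equation}
At $b=0$ we have $A=1$ and $g^\pm=s^\pm$.
\end{prop}

\begin{proof}
Let $h_n\in\cF$ be the successive transforms of $h_0^\pm=\zeta$. By (F1) these are holomorphic motions. By the $\lambda$-lemma \cite{MSS} and (F2), they are equicontinuous on compact sets. Choose $n_i\to\infty$ so that $h_{n_i+j}$ converges to a pair $g_j$ for every $j\in\Z$.

Each $g_j$ satisfies (F2), and also (F1) by Hurwitz's theorem. The estimates of Propositions \ref{prop:dist} and \ref{prop:invariant} pass to the limit. So do the relations \eqref{eq:A}, \eqref{eq:pull} and \eqref{eq:transform}, with $h=g_j$ and $\widetilde h=g_{j+1}$. It is therefore enough to show that $g_{j+1}=g_j$ for all $j$.

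Suppose not. At $b=0$ we have $g_j^\pm=s^\pm$ for all $j$. Let $\nu\ge1$ be the least order in $b$ at which one of the differences is nonzero, and write
\[
g^\pm_{j+1}-g^\pm_j=b^\nu\,Y^\pm_j(\zeta,t)+O(b^{\nu+1}).
\]
Subtract two consecutive equations \eqref{eq:pull} and take the coefficient of $b^\nu$. On the right side the unknown $x$ is multiplied by $b$, so its variation does not contribute. We get
\begin{equation}\label{eq:linear}
2s\,Y^\pm_{j+1}(\zeta,t)=Y^\bullet_j(p(\zeta),0)-\frac{p(s)}{c_0}\,Y^+_j(c_0,0)
\qquad\text{for }\zeta\notin\inter\Delta_\pm,
\end{equation}
where $s=s(\zeta,t)$. We will show that all the $Y_j^\pm$ vanish, which contradicts the choice of $\nu$.

Let $F=\C\setminus(E\cup\Delta_+)$. This is the set of points whose forward orbit avoids $\Delta_+\cup D_-$. It is forward invariant, and by Lemma \ref{lem:free} it contains $c_0$ and $p(\partial\Delta_\pm)$. Every orbit eventually enters $F$, because $\Delta_+\cup D_-$ is a compact subset of the parabolic basin.

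The maps $g_j^+(\cdot,0,b)$ form a holomorphic motion of $\C$ that fixes $0$ and $w$. Their Beltrami coefficient $\mu_j(b)$ is a holomorphic function of $b$ with values in the unit ball of $L^\infty$ \cite{BR}, and $\mu_j(0)=0$. It vanishes almost everywhere on $F$, by (F3) and the weak convergence of derivatives. By \cite{AB}, the normalized solution of the Beltrami equation depends holomorphically on the coefficient, and its derivative at $0$ is
\[
\cV[\mu](\zeta)=-\frac1\pi\int\frac{\zeta(\zeta-w)\,\mu(z)}{z(z-w)(z-\zeta)},\qquad \bar\partial\,\cV[\mu]=\mu .
\]
Since $\cV$ is injective, we must have $\mu_{j+1}-\mu_j=b^\nu\dot\mu_j+O(b^{\nu+1})$ and $Y_j^+(\cdot,0)=\cV[\dot\mu_j]$. By the Cauchy estimate, $\|\dot\mu_j\|_\infty$ is bounded independently of $j$.

Write $p^*\mu=(\mu\circ p)\,\overline{p'}/p'$. For bounded $\mu$ with compact support,
\[
\cV[p^*\mu](\zeta)=\frac1{2\zeta}\Big(\cV[\mu](p(\zeta))-\frac{p(\zeta)}{c_0}\,\cV[\mu](c_0)\Big).
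\]
Indeed, both sides are continuous, have the same $\bar\partial$-derivative, vanish at $0$ and $w$, and are $O(|\zeta|)$ at infinity. At $\zeta=0$ this uses the fact that $\cV[\mu]$ is log-Lipschitz.

If $\zeta\in F$, then $\zeta\notin D_-$, so $Y_j^\bullet(p(\zeta),0)=Y_j^+(p(\zeta),0)$ by (F2). Iterating \eqref{eq:linear} at $t=0$, we obtain
\[
Y_j^+(\cdot,0)=\cV\big[(p^n)^*\dot\mu_{j-n}\big]\quad\text{on }F,\qquad\text{for every }n\ge0 .
\]
The coefficients $(p^n)^*\dot\mu_{j-n}$ are uniformly bounded. They vanish almost everywhere outside the sets $K_p\setminus p^{-n}(F)$, which decrease to the empty set. By dominated convergence, $Y_j^+(\cdot,0)=0$ on $F$ for all $j$.

In particular, the last term of \eqref{eq:linear} vanishes, and $Y^\pm_{j+1}=0$ for $\zeta\in\partial\Delta_\pm$. By \eqref{eq:transform}, $Y^\pm_{j+1}=0$ for all $\zeta\in\Delta_\pm$. Together with (F2), this shows that $Y_j^-(\cdot,0)$ also vanishes on $F$. Finally we use \eqref{eq:linear} and induction on the number of steps that $p(\zeta)$ takes to enter $F$. This gives $Y_j^\pm(\zeta,t)=0$ for all $j$, $\zeta$ and $t$.
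\end{proof}

\section{The conjugacy}\label{sec:conj}

We begin with a topological lemma, in the spirit of the conjugacies built in \cite{HOV} and \cite{RT1}. A \emph{disk bundle} is a set $W=\{(\zeta,\iota_\zeta(z)):\zeta\in J_p,\ |z|\le1\}$, where the $\iota_\zeta$ are diffeomorphisms of $\C$ that depend continuously on $\zeta$ in the local $C^1$ topology. A \emph{solenoidal map} on $W$ is a continuous injective map $\sigma(\zeta,t)=(p(\zeta),f_\zeta(t))$, defined near $W$ in $J_p\times\C$ and holomorphic in $t$, that sends $W$ into its interior.

\begin{lemma}\label{lem:isotopy}
Along a continuous path of pairs $(W,\sigma)$, all the maps $\sigma:W\to W$ are conjugate by fiber-preserving homeomorphisms.
\end{lemma}

\begin{proof}
Use $\iota$ to identify each $W$ with $J_p\times\overline\D$. It suffices to treat two nearby maps $\sigma$ and $\sigma'$. They are open, because $p$ is a local homeomorphism of $J_p$. The map $\sigma'\circ\sigma^{-1}$ is defined near $\sigma(W)$ and is $C^1$-close to the identity on fibers. Interpolate it with the identity by a cutoff function. This gives a fiber-preserving homeomorphism $\Theta$ of $W$ that is the identity on $\partial W$ and satisfies $\Theta\circ\sigma=\sigma'$.

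Let $\Theta_0$ be the identity. Define $\Theta_{n+1}$ to be $\Theta$ on $W\setminus\sigma(W)$ and $\sigma'\circ\Theta_n\circ\sigma^{-1}$ on $\sigma(W)$. For $m\ge n$, the homeomorphisms $\Theta_m$ agree outside $\sigma^n(W)$, and they send each fiber disk of $\sigma^n(W)$ onto the same fiber disk of $\sigma'^n(W)$. By the Schwarz lemma these disks shrink uniformly. So $\Theta_n$ and $\Theta_n^{-1}$ converge uniformly, and the limit conjugates $\sigma$ to $\sigma'$.
\end{proof}

\begin{thm}\label{thm:main}
For every $\rho\in(0,1)$ there is $\ell_0>0$ with the following property. Let $\lambda$ be any root of unity, and let $R:\D\to U-c_0$ be univalent, with $R(0)=0$ and $\ell=|R'(0)|\le\ell_0$. If $b\ne0$ and $2wb\in R(\D_\rho)$, then $H_b$ is modeled on $p$, and $J=J^*$. If moreover $|b|\le\ell/C$, where $C=C(\rho,r)$, then one can take $V=\D_r\times\D_r$.
\end{thm}

\begin{proof}
Take $g^\pm$ and $A$ from Proposition \ref{prop:fixed}, and let $G$ be the map \eqref{eq:G}. On $\cA^-$ put
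\[
\Gamma(\zeta,t)=(g^-(\zeta,t),\,t),\qquad \sigma_b(\zeta,t)=\big(p(\zeta),\,b(w-g^-(\zeta,t))\big).
\]
The map $\Gamma$ is continuous and injective, so it is a homeomorphism onto an open subset of $\C^2$. By \eqref{eq:fixed},
\begin{equation}\label{eq:semi}
G\circ\Gamma=\Gamma\circ\sigma_b\qquad\text{for }\zeta\notin\Delta_-\cup(-D_-).
\end{equation}
In particular this holds whenever $\zeta\notin\inter K_p$. Until Step 4, the sets $K^+$ and $J^+$ refer to $G$, with $b\neq 0$.

\emph{Step 1: $\Gamma(\zeta,t)\in J^+$ if and only if $\zeta\in J_p$.} Since $|g^-|\asymp|\zeta|$, relation \eqref{eq:semi} shows that the orbit of $\Gamma(\zeta,t)$ escapes if $\zeta\notin K_p$, and is uniformly bounded if $\zeta\in J_p$.

Let $\zeta\in\inter K_p$. If its orbit never meets $\Delta_-\cup(-D_-)$, then the orbit of $\Gamma(\zeta,t)$ is bounded. Otherwise, by \eqref{eq:fixed}, some iterate of $\Gamma(\zeta,t)$ lies in a set $g^\pm(K_p,t')\times\{t'\}$ with $t'\in T_0^\pm$. Here $g^\pm(\cdot,t')$ is a homeomorphism of $\C$, so the boundary of this set in the line $\C\times\{t'\}$ is $\Gamma(J_p\times\{t'\})$. By the maximum principle the orbit is bounded in this case too. So $\Gamma(\zeta,t)\in K^+$ exactly when $\zeta\in K_p$. Since $\Gamma$ is an open embedding, the claim follows.

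\emph{Step 2: the neighborhood $V$.} Let $\rho'=(\rho+\rho_1)/2$. Choose closed smooth Jordan domains $W_\zeta\subset T_\zeta^-$ that increase smoothly with $|\zeta|$, with
\[
W_\zeta=R(\overline\D_{\rho'})\ \text{ for }|\zeta|\le\eta,\qquad W_\zeta=\overline\D_{\eta^6}\ \text{ for }|\zeta|\ge2\eta .
\]
There is a constant $\theta>0$ such that
\begin{equation}\label{eq:theta}
|p(y)|\le2\theta\quad\Longrightarrow\quad b(w-y)\in R(\D_{\rho'}),
\end{equation}
because such a point $y$ is within $O(\theta)$ of $\pm w$.

Let $W$ be the disk bundle over $J_p$ with fibers $W_\zeta$. On $W$ we have $g^-=\zeta+o(1)$. So the second coordinate of $\sigma_b(\zeta,t)$ is $O(\ell)$, and by \eqref{eq:theta} it lies in $R(\D_{\rho'})$ when $|p(\zeta)|\le2\eta$. Thus $\sigma_b$ maps $W$ into its interior. For $b\ne0$ it is injective by \eqref{eq:semi}, so it is solenoidal.

Let $V=\Gamma(\{|\zeta|<5,\ t\in\inter W_\zeta\})$. By Step 1, $J^+\cap V=\Gamma(\inter W)$. An orbit $(x_n,t_n)$ of $G$ satisfies
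\[
x_{n+1}=Ap(x_n)+b(w-x_{n-1}),\qquad A=1+o(1),\quad b=o(1).
\]
Hence a bounded forward orbit has $|x_n|<2$ for all large $n$, and a bounded full orbit has $|x_n|<2$ for all $n$.

Suppose that $x_{n-2},x_{n-1},x_n$ all lie in $\D_2$. Then $x_n=p(x_{n-1})+o(1)$ and $t_n=b(w-x_{n-1})=O(\ell)$. If $|x_n|\le\theta$, then $t_n\in R(\D_{\rho'})$ by \eqref{eq:theta}. In that case $g^-(\cdot,t_n)$ is a homeomorphism of $\C$, close to the identity on $\D_5$, so $(x_n,t_n)\in V$. If $|x_n|>\theta$, we use that $g^-(\zeta,t_n)=\zeta+o(1)$ on the annulus $\theta/2\le|\zeta|\le3$. By a degree argument it takes the value $x_n$ there, and again $(x_n,t_n)\in V$. So $V$ contains $J$, and every forward orbit in $K^+$ enters $V$.

\emph{Step 3: $G$ is conjugate to $H_b$.} Let $\zeta\in J_p$ have period $n$. The map $\sigma_b^n$ sends the fiber $W_\zeta$ into its interior. So it has a unique fixed point there, which is attracting and depends holomorphically on $b\in\Lambda$. Its image under $\Gamma$ is a periodic point of $G$.

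One eigenvalue of $DG^n$ at this point is the derivative along the fiber, which has modulus less than $1$. The other, $\chi(b)$, is the trace minus the first. It is holomorphic on $\Lambda$, and $\chi(0)=(p^n)'(\zeta)$. The point lies in $J^+$, so it is not a sink, and $|\chi|\ge1$ on $\Lambda$.

For the parabolic fixed point $\zeta=\lambda/2$ we have $\chi(0)=\lambda$. The open mapping theorem forces $\chi\equiv\lambda$. So $G$ is affinely conjugate to a H\'enon map with Jacobian $b$ that has a fixed point with eigenvalue $\lambda$. This map is $H_b$.

All other cycles of $p$ are repelling. For them the minimum principle gives $|\chi|>1$ on $\Lambda$, so the corresponding periodic points are saddles. They are dense in $J=\Gamma\big(\bigcap_n\sigma_b^n(W)\big)$, which is homeomorphic to the projective limit of $p|_{J_p}$. Hence $J=J^*$.

\emph{Step 4: the model.} It remains to join $(W,\sigma_b)$ to $\psi$ by a path, and to apply Lemma \ref{lem:isotopy}. First move $b$ in $\Lambda\setminus\{0\}$ to $b_*=-\epsilon^2$. Here $\epsilon$ may be as small as we like, depending on $\lambda$ and $R$.

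Write $t=b_*(w-y)$, and shrink all the fibers of $W$ to the disk $|y|\le r$. This is allowed, because the image of the map lies in $|y|<2$. The fiber maps are now
\[
f_\zeta(y)=g^-\big(\zeta,\,b_*(w-y),\,b_*\big).
\]
Since $g^-=\sqrt{\zeta^2-t}$ at $b=0$, we have
\[
f_\zeta(y)=\zeta+O(b_*),\qquad f_\zeta'(y)=\frac{b_*}{2\zeta}\,(1+O(b_*)),
\]
with constants that now depend on $\lambda$ and $R$. The same estimates hold for all convex combinations of $f_\zeta$ and $y\mapsto\zeta+b_*y/(2\zeta)$. So these combinations are univalent on a disk slightly larger than $|y|\le r$, and their images for $\zeta$ and $-\zeta$ are disjoint. They form a path of solenoidal maps.

Finally, enlarge the fibers to $|y|\le r/\epsilon$. The map $(\zeta,y)\mapsto(p(\zeta),\zeta+b_*y/(2\zeta))$ stays solenoidal when $\epsilon$ is small. In the coordinate $z=\epsilon y$ it is $\psi$. Thus $H_b$ is modeled on $p$.

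If $|b|\le\ell/C$, the disk $\{t=b(w-Y/A):|Y|\le r\}$ lies in $R(\D_\rho)$. We may shrink all the fibers of $W$ to this disk. For such $t$ the map $g^-(\cdot,t)$ is a homeomorphism of $\C$, and $|Ag^-|<2$ over $J_p$. So by Step 1 the interior of the new bundle corresponds exactly to $J^+\cap(\D_r\times\D_r)$ in the coordinates $(X,Y)$.
\end{proof}

\section{The boundary of the parameter domain}\label{sec:boundary}

We use the following results of Dujardin and Lyubich; see also the summary in \cite[\S2]{BD}.

\begin{thm}[{\cite[Theorem 5.7, Propositions 4.14 and 5.2]{DL}}]\label{thm:DL}
A holomorphic family of dissipative H\'enon maps whose Julia sets are all connected is weakly stable. In a weakly stable family, the homoclinic points of a saddle can be continued holomorphically along any path of parameters, without collisions. Their coordinates in a holomorphically varying linearizing parametrization of the unstable manifold are holomorphic functions of the parameter.
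\end{thm}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:shape}}]
We omit the index of the sequence, and we pass to subsequences freely. Put $\tau=2wb/d$.

Let $R$ be the Riemann map of $U-c_0$ with $R(0)=0$ and $R'(0)>0$. Then $R/d$ converges to the Riemann map of $\cU$, and $R'(0)\le4d\to0$. Any compact subset of $\cU$ is eventually contained in $R(\D_\rho)/d$ for a fixed $\rho<1$. By Theorem \ref{thm:main}, it is eventually contained in $(2w/d)\,\cS_\lambda$.

Since $\cS_\lambda\subset\cC_\lambda$, it remains to exclude the following situation: some disk centered at a point $\tau_1\in\partial\cU$ lies in $(2w/d)\,\cC_\lambda$ along a subsequence. Suppose that this happens. Then there is a simply connected domain $\Omega$, containing $0$ and $\tau_1$, that is eventually contained in $(2w/d)\,\cC_\lambda$. We may assume that $p\to p_\infty$ and $w\to w_\infty$.

\emph{Step 1: an unstable manifold.} Choose a repelling periodic point of $p_\infty$, of some period $m$. It continues to a periodic point $\mathbf p$ of every H\'enon map close to the degenerate map $(p_\infty(x),x)$. Let $\chi$ be its expanding eigenvalue, and $e$ a holomorphically varying eigenvector. The parametrization
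\[
\Psi(\xi)=\lim_{n\to\infty}H^{mn}(\mathbf p+\chi^{-n}\xi e)
\]
of $W^u(\mathbf p)$ is holomorphic in $(\xi,c,b)$, including at $b=0$.

For the degenerate map, $\Psi=(p_\infty\circ\phi,\phi)$, where $\phi$ is a Poincar\'e function of $p_\infty$. This entire function is surjective, and its critical values are postcritical points of $p_\infty$. The point $-w_\infty$ is not postcritical, because $0$ is not periodic. So there is $\xi_*$ with $\phi(\xi_*)=-w_\infty$ and $(p_\infty\circ\phi)'(\xi_*)\ne0$.

Hence, for all nearby H\'enon maps, a piece of $W^u(\mathbf p)$ near $\Psi(\xi_*)$ is a graph over a fixed disk $|X|<\varepsilon$. On this graph $\xi$ is a univalent function of $X$. Along our sequence, for bounded $\tau$ and $X=O(\sqrt d)$, the height of the graph is $Y=-w+o(1)$.

\emph{Step 2: three homoclinic points.} The point $\tau_1$ is a limit of points of $(J_p-c_0)/d$. The set $J_p$ is connected and has diameter at least $1$, so there is another such limit $\tau_2\ne\tau_1$. Both have modulus at least $1$. Choose $\zeta_1,\zeta_2\in J_p$ with $\zeta_i^2/d\to\tau_i$, such that $\pm\zeta_i$ are iterated preimages under $p^m$ of the repelling periodic point that continues the one chosen above. This is possible because such preimages are dense in $J_p$.

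Apply the construction of Sections \ref{sec:domains}--\ref{sec:conj} with $R(z)=d\cdot z$ and $\rho=1/2$, so that $\Lambda=\{|\tau|<1/2\}$. The periodic point given by Step 3 of the proof of Theorem \ref{thm:main} is $\mathbf p$, since both are holomorphic in $b$ and continue the same nondegenerate periodic point at $b=0$. So the disks $x=g^-(\zeta,t)$ over $\zeta=\zeta_1,-\zeta_1,\zeta_2$ lie in $W^s(\mathbf p)$.

In the coordinates $(x,t)$, the graph of Step 1 has the form $t=t(x)$, where
\[
t(x)=b\,(w-Y/A)=d\cdot(\tau+o(1))\qquad\text{for }x=O(\sqrt d).
\]
For each of the three values of $\zeta$, the map $x\mapsto g^-(\zeta,t(x))$ sends the disk $|x|<2C_0|\zeta|$ into $|x|\le C_0|\zeta|$. So it has a unique fixed point, which is attracting and holomorphic in $\tau\in\D_{1/2}$. For $\tau\neq0$ this is a transverse homoclinic point of $\mathbf p$. Since $g^-=s(1+o(1))$, the three values of $x/\sqrt d$ converge, for suitable branches of the square roots, to
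\[
\sqrt{\tau_1-\tau},\qquad-\sqrt{\tau_1-\tau},\qquad\sqrt{\tau_2-\tau}.
\]
Let $\xi_1,\xi_1',\xi_2$ be the coordinates of these points on $W^u(\mathbf p)$. The coordinate $\xi$ is univalent on $|X|<\varepsilon$, and the three values of $X$ tend to $0$. By the Koebe theorem,
\begin{equation}\label{eq:limit}
f(\tau):=\frac{2\xi_2-\xi_1-\xi_1'}{\xi_1-\xi_1'}\ \longrightarrow\ \sqrt{\frac{\tau_2-\tau}{\tau_1-\tau}}\qquad\text{on }\D_{1/2}.
\end{equation}

\emph{Step 3: the collision.} By Theorem \ref{thm:DL}, the functions $\xi_1,\xi_1',\xi_2$ continue along every path in $\Omega\setminus\{0\}$ and remain distinct. They are single-valued and holomorphic near $0$, so they extend holomorphically to $\Omega$. Thus the functions $f$ are holomorphic on $\Omega$ and omit the values $\pm1$.

By the theorems of Montel and Vitali, they converge on $\Omega$ to a holomorphic function. By \eqref{eq:limit}, its square is $(\tau_2-\tau)/(\tau_1-\tau)$. This has a pole at $\tau_1\in\Omega$, which is a contradiction.
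\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:radius}}]
Apply Theorem \ref{thm:main} with $\rho=1/2$ and $R(z)=\min(d,\ell_0)\,z$. Since $d\le1/4$, this gives $\delta\ge d/C$, together with the statement about the bidisk.

Every sequence with $d\to0$ has a subsequence as in Theorem \ref{thm:shape}, and the limit satisfies $\dist(0,\partial\cU)=1$. Hence
\[
\frac{2|w|}{d}\,\dist(0,\partial\cS_\lambda)\to1,\qquad \frac{2|w|}{d}\,\dist(0,\partial\cC_\lambda)\to1 .
\]
Since $|w|=\sqrt{|c_0|}$, this is the asymptotic formula. It implies the upper bound when $d$ is below some absolute constant. For larger $d$ the upper bound holds because $\cC_\lambda\subset\D$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:uniform}}]
The first claim follows from Theorem \ref{thm:radius} and \eqref{eq:d}.

If the limit of the $\lambda_n$ is not a root of unity, then the critical value of the limit polynomial lies in its Julia set. So it is approximated by repelling periodic points. These persist under perturbation, and therefore $d(\lambda_n)\to0$.

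For $\lambda=e^{2\pi i/q}$, Lavaurs' theorem (see \cite{Do}) shows that the iterates $p^q$ converge as $q\to\infty$, locally uniformly on the parabolic basin of $x^2+1/4$. This basin contains $0$, so $(p^q)''(0)$ is bounded. By \eqref{eq:d}, $d$ is bounded below.
\end{proof}

\section{Conclusions}

Theorem \ref{thm:DuL} was used only to control the set $E_-$, and its role in the lower bound is to remove a logarithm. Indeed, suppose that $\ell$ is a small multiple of $d/\log(1/d)$. Then the set $Q$ in Lemma \ref{lem:free} is wandering. In Lemma \ref{lem:area} we can replace the chain of disks by the single wandering disk $D(-w,\sqrt d/C)$, which avoids $P$. The contribution of $E_-$ becomes $O((\ell/d)\log(1/d))$, and Sections \ref{sec:families}--\ref{sec:conj} need only that it be small. This proves $\delta(\lambda)\ge C^{-1}d/\log(1/d)$ without any renormalization theory.

Our results concern the components of the two parameter loci that surround $b=0$. We do not know whether $\cS_\lambda=\cC_\lambda$ for each individual $\lambda$. We also do not know whether Theorem \ref{thm:radius} holds, with uniform constants, for parabolic cycles of arbitrary period. Our method would require a substitute for Lemma \ref{lem:sep} in that setting.

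\end{document}
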